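\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem*{conv}{Convention}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}
\newtheorem{ques}[prop]{Question}

\numberwithin{equation}{section}

\let\D=\Delta
\let\G=\Gamma
\let\e=\varepsilon
\def\ii{^{-1}}
\def\ww{{\mathbf w}}
\def\rv{\curvearrowright}
\def\Gt{\widetilde\Gamma}
\def\DD{{\mathcal D}}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}

\begin{document}

\title{WORD REVERSING IN ARTIN GROUPS WITH SPHERICAL SUBTREES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A positive presentation has Property~H if every word representing~$1$ can be emptied by word reversing and positive relations, no factor $ss\ii$ or $s\ii s$ being ever inserted. Dehornoy and Godelle conjectured that all Artin presentations have this property. We prove it whenever every tree that is a full subdiagram of the Coxeter diagram is spherical, together with a similar statement for standard parabolic subgroups. In the simply laced case this covers all diagrams with no full subdiagram of type $\widetilde D$ or~$\widetilde E$, in particular all claw-free graphs. The proof uses a height that measures how far a complex of modules winds around the cycles of the diagram. The general conjecture remains open.
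\end{abstract}

\maketitle

\section*{Introduction}

Word reversing is well understood when a group is the group of fractions of its positive monoid. If the presentation is complete and the monoid satisfies Ore's conditions, two rounds of reversing take every word representing~$1$ to the empty word~\cite{Dgp}. At the end of~\cite{Dgp}, Dehornoy asks what is left of this when common multiples fail to exist. Can a trivial word still be emptied if left reversing, right reversing and the positive relations may be alternated at will? A presentation for which this is so is said to have \emph{Property~H}. The main test case is that of Artin groups, for which Dehornoy and Godelle conjectured that the answer is always positive~\cite{DeG}.

The conjecture is proved in~\cite{DeG} for the groups of type~FC, which are iterated amalgams of spherical ones, and by Godelle and Rees~\cite{GoR} for the groups of sufficiently large type, by means of a description of their geodesics (see~\cite{BCH} for further results on geodesic rewriting). Neither method applies when a non-spherical irreducible group has no infinite label and contains the four-strand braid group as a standard parabolic subgroup. For instance, the only connected simply laced diagrams they reach are the Dynkin diagrams and the complete graphs.

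We prove the conjecture under a hypothesis that involves only the trees in the Coxeter diagram, and puts no condition on the number or the arrangement of the cycles. The result is Prop.~\ref{P:main}: \emph{if every tree with finite labels that is a full subdiagram is spherical, then Property~H holds}. More generally, every word representing an element of a standard parabolic subgroup can then be transformed into a word in the generators of that subgroup. The hypothesis holds in type~FC and in sufficiently large type. It also holds for every simply laced diagram with no full subdiagram of type $\widetilde D$ or~$\widetilde E$, hence for instance for all line graphs. We do \emph{not} obtain the whole conjecture: our method says nothing about a diagram that is itself a non-spherical tree.

The word problem and the $K(\pi,1)$ conjecture for all Artin groups are solved in two recent preprints of OpenAI~\cite{OA1, OA2}. We use none of their theorems, but we owe them our general plan. This is to let the group act on a complex attached to an extra vertex, to read a height on the cohomology, and to lower paths inside spherical cosets by looking at the top cohomological degree. The difficulty specific to Property~H is that we are not free to choose the lower path. In a spherical coset, reversing a short path from~$a$ to~$b$ never takes it out of the interval $[a \wedge b, a \vee b]$, so it is not enough that the lower part of the coset be connected: it has to be connected inside every interval.

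Two ingredients deal with this. The first one is a property of spherical Artin groups (Prop.~\ref{P:bridge}). Given two disjoint cosets of maximal parabolic subgroups, we consider a smallest parabolic coset that meets both. Certain cosets containing it cannot be avoided by any interval, and the vanishing of cohomology passes from the two initial cosets to them. This is a relative of Huang's theorem on four-cycles in Artin complexes~\cite{Hu1}. The second ingredient is a height for which being low is exactly such a vanishing condition. We obtain it from the support of the complex in an infinite covering of the diagram. That cycles are easier than trees was discovered, for the $K(\pi,1)$ conjecture, by Huang~\cite{Hu2}, and our height may be seen as an algebraic counterpart of the Bestvina metric used there.

Sec.~\ref{S:spec} contains the definitions and the statement. In Sec.~\ref{S:path} we explain how to steer a path in a spherical Artin group using reversing only. The action on complexes is described in Sec.~\ref{S:acti}, and it is applied to spherical groups in Sec.~\ref{S:bloc}. In Sec.~\ref{S:heig} we construct the height and complete the proof.

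\begin{conv}
All sets of generators are finite. Words in the letters and their inverses are printed in bold. Group and monoid actions are on the right.
\end{conv}

\section{Special transformations}\label{S:spec}

Let $(m_{st})$ be a Coxeter matrix on a set~$S$. The Artin presentation has one relation $sts\cdots = tst\cdots$, with both sides of length~$m_{st}$, for each pair $s \ne t$ with $m_{st} < \infty$. We denote by~$A$ the group and by~$A^+$ the monoid it defines. For $Z \subseteq S$, the submatrix on~$Z$ gives a group~$A_Z$, which is identified with the subgroup of~$A$ generated by~$Z$~\cite{Lek}, a monoid~$A_Z^+$, and a Coxeter group~$W_Z$. The set~$Z$ is \emph{spherical} if $W_Z$ is finite.

The \emph{diagram}~$\G$ has vertex set~$S$. Two vertices are joined by one edge for $3 \le m_{st} < \infty$, and by two parallel edges for $m_{st} = \infty$. Thus an infinite label counts as a cycle of length~$2$. A subset of~$S$ is called \emph{connected}, or \emph{acyclic}, if the full subdiagram it spans is. Spherical subsets are acyclic.

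\begin{defi}[\cite{Dgp, DeG}]
A \emph{special transformation} of a word on $S \cup S\ii$ is one of the following:

- deleting a factor $s\ii s$ or $ss\ii$;

- replacing a factor $u$ with~$v$, or $u\ii$ with~$v\ii$, where $u = v$ is a relation;

- replacing $u\ii v$ with $v'{u'}\ii$, where $uv' = vu'$ is a relation and $u, v$ are nonempty;

- replacing $uv\ii$ with ${v'}\ii u'$, where $v'u = u'v$ is a relation and $u, v$ are nonempty.

\noindent We write $\ww \rv \ww'$, and say that $\ww$ can be \emph{transformed} into~$\ww'$, if finitely many special transformations lead from~$\ww$ to~$\ww'$. \emph{Property~H} is the statement that $\ww \rv \e$ holds for every word~$\ww$ representing~$1$, where $\e$ is the empty word.
\end{defi}

Our hypothesis on the diagram will be
\begin{equation}\label{E:tree}
\tag{$T$}
\text{Every acyclic subset of~$S$ is spherical.}
\end{equation}
It is enough to check it for connected subsets, that is, for trees.

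\begin{exam}\label{X:tree}
Type~FC means that every subset with no infinite label is spherical, and this implies~\eqref{E:tree}. In sufficiently large type, no three vertices span a path with finite labels, so the trees to be considered have at most two vertices, and \eqref{E:tree} holds again.

Assume now that all labels are $2$ or~$3$. A tree is then spherical unless it contains $\widetilde D_n$ with $n \ge 4$, or $\widetilde E_6$, $\widetilde E_7$ or $\widetilde E_8$. So \eqref{E:tree} says that none of these is a full subdiagram. This is the case if $\G$ is claw-free, that is, has no full subdiagram~$D_4$. Cycles, line graphs, and complements of triangle-free graphs are claw-free. The cube and the bipartite graph~$K_{3,3}$ satisfy~\eqref{E:tree} without being claw-free.
\end{exam}

Here is the result we shall establish.

\begin{prop}\label{P:main}
Assume that $\G$ satisfies Condition~\eqref{E:tree}. Let $S_0$ be a subset of~$S$, and let $\ww$ be a word that represents an element of~$A_{S_0}$. Then $\ww$ can be transformed into a word on $S_0 \cup S_0\ii$. In particular, for $S_0 = \emptyset$, the Artin presentation has Property~H.
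\end{prop}

\begin{coro}
Every simply laced Artin presentation whose diagram has no full subdiagram of type $\widetilde D_n$, $\widetilde E_6$, $\widetilde E_7$ or $\widetilde E_8$ has Property~H.
\end{coro}

Once an origin is chosen, a word is the same thing as a path in the Cayley graph. Special transformations preserve the ends of a path, and they may be applied to any subpath. We shall use this language from now on.

\section{Paths in spherical type}\label{S:path}

In this section $Z$ is spherical. We recall some classical facts~\cite{BrS, Del}. The monoid~$A_Z^+$ embeds in~$A_Z$, and its elements are called \emph{positive}. Write $a \le b$ if $a\ii b$ is positive. This is a left-invariant lattice order on~$A_Z$, with finite intervals. The elements of~$W_Z$ are identified, through their reduced expressions, with positive elements, called \emph{simple}. If $w$ is simple and $sw$ is not, then $s \le w$ holds. For $U \subseteq Z$, the longest simple element~$\D_U$ of~$A_U$ may be written so as to end with any letter of~$U$. We have $A_U \cap A_Z^+ = A_U^+$, and $A_U$ is the increasing union of the intervals $[\D_U^{-n}, \D_U^n]$ of~$A_Z$.

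Put $I(a,b) = [a \wedge b, a \vee b]$. We call a subset of~$A_Z$ \emph{convex} if it includes $I(a,b)$ whenever it contains $a$ and~$b$. Intervals, the cones $\{g \,;\, g \ge p\}$ and $\{g \,;\, g \le q\}$, and the cosets~$gA_U$ are convex. An intersection of convex sets is convex, and a convex set is connected in the Cayley graph.

\begin{lemm}\label{L:helly}
Three convex sets that meet pairwise have a common point.
\end{lemm}

\begin{proof}
Pick $a$, $b$, $c$ in the three pairwise intersections. The element $(a \wedge b) \vee (b \wedge c) \vee (c \wedge a)$ lies in each of $I(a,b)$, $I(b,c)$, $I(c,a)$.
\end{proof}

\begin{lemm}\label{L:step}
Every path from~$a$ to~$b$ in~$A_Z$ can be transformed into a path lying in~$I(a,b)$. If $a'$ is a neighbour of~$a$ in~$I(a,b)$, the new path may be required to begin with the edge from~$a$ to~$a'$.
\end{lemm}

\begin{proof}
Left reversing followed by right reversing transforms a word into its irreducible right fraction, after which the numerator and the denominator can be rewritten at will using the relations \cite[Sec.~1.3]{DeG}. In other words, our path can be transformed into any path that goes up from~$a$ to $a \vee b$ and then down to~$b$. Symmetrically, it can be transformed into any path that goes down to $a \wedge b$ and then up to~$b$. We use the first form for $a' > a$, and the second one for $a' < a$.
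\end{proof}

After such a step, the remaining path joins $a'$ to~$b$, and $I(a',b)$ may be smaller than~$I(a,b)$. So we cannot follow a route fixed in advance. We can however reach a target that never gets out of range.

\begin{lemm}\label{L:walk}
Assume that $C$ is convex, that $F$ is a subset of~$C$, and that $I(a,b)$ meets~$F$ for every~$a$ in~$C$. Then every path from a point of~$C$ to~$b$ can be transformed into a path that reaches~$F$ before leaving~$C$.
\end{lemm}

\begin{proof}
Let $a$ be the origin of the path. The set $I(a,b) \cap C$ is connected and meets~$F$. Let $k$ be the distance from~$a$ to~$F$ inside this set. We use induction on the pair $(\#I(a,b), k)$, ordered lexicographically. For $k = 0$ there is nothing to do. Otherwise let $a'$ be the second point of a shortest path from~$a$ to~$F$ in $I(a,b) \cap C$. By Lemma~\ref{L:step}, we may assume that our path begins with the edge from~$a$ to~$a'$. Now $I(a',b)$ is included in~$I(a,b)$ and, in case of equality, $k$ has decreased. So the induction hypothesis applies to the rest of the path.
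\end{proof}

\begin{prop}\label{P:pass}
Let $C'$, $C$, $C''$ be convex sets such that $C$ meets $C'$ and~$C''$. Assume that every interval meeting $C'$ and~$C''$ meets~$C$. Then every path from~$C'$ to~$C''$ can be transformed into a path lying in $C' \cup C \cup C''$.
\end{prop}

\begin{proof}
Let $b$ be the end of the path. For $a$ in~$C'$, the interval $I(a,b)$ meets $C'$ and~$C$, hence it meets $C' \cap C$ by Lemma~\ref{L:helly}. By Lemma~\ref{L:walk}, we may assume that the path stays in~$C'$ until it reaches~$C$. Similarly, $I(a,b)$ meets $C \cap C''$ for every~$a$ in~$C$, so we may assume that the rest of the path stays in~$C$ until it reaches~$C''$. The last part has both ends in~$C''$, and Lemma~\ref{L:step} moves it into~$C''$.
\end{proof}

\section{An action on complexes}\label{S:acti}

In this section $\G$ is arbitrary. Let $\G^+$ be obtained from~$\G$ by adding a vertex~$o$, joined to each element of~$S$ by two parallel edges. The vertex~$o$ is not a generator. Fix a function~$c$ from the oriented edges of~$\G^+$ to~$\ZZ$ that changes sign when an edge is reversed; it will be chosen in Sec.~\ref{S:heig}. It defines a covering graph~$\Gt$, whose vertices are the pairs $(s,n)$ with $s \in S \cup \{o\}$ and $n \in \ZZ$: each edge~$e$ from~$t$ to~$s$ lifts to edges joining $(t,n)$ and $(s, n + c(e))$.

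A \emph{lift} of an acyclic set~$Z$ is a family of vertices $(s, n_s)_{s \in Z}$ satisfying $n_s = n_t + c(e)$ for each edge~$e$ from~$t$ to~$s$ inside~$Z$. When a lift has been fixed, we identify $Z$ and its subsets with their lifts. For $U \subseteq Z$, we then denote by~$\partial U$ the set of vertices of~$\Gt$ that are adjacent to~$U$ and not in~$U$. No vertex of~$\partial U$ lies over a letter of~$U$.

To deal with labels larger than~$3$ we unfold the diagram, as in \cite{Cri, Par, HeL}. Let $\Omega$ be the product of the sets $\{1, \dots, m_e - 1\}$, where $e$ ranges over the edges with a finite label~$m_e$. Let $Q$ be the following graph on $(S \cup \{o\}) \times \Omega$. Over an edge $e = \{s,t\}$ with a finite label, we join $(s,i)$ and $(t,j)$ when $i$ and~$j$ differ only in the coordinate~$e$, and by~$\pm1$. Over each of two parallel edges between $s$ and~$t$, we join $(s,i)$ and~$(t,i)$. Thus the part of~$Q$ over an edge labelled~$m$ is a disjoint union of paths with $m-1$ vertices. Put $\rho(i) = \prod_e \sin(\pi i_e / m_e) > 0$. For every edge~$e$ between $s$ and~$t$ and every~$j$, we have
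\begin{equation}\label{E:weig}
\sum_{(s,i) \text{ joined to } (t,j) \text{ over } e} \rho(i) = b_e\, \rho(j),
\end{equation}
with $b_e = 2\cos(\pi/m_e)$ if the label is finite, and $b_e = 1$ otherwise.

Let $\Pi$ be the preprojective algebra of~$Q$ over a field. It is graded by the length of paths, and also by~$c$, an arrow over the oriented edge~$e$ having degree~$c(e)$. By a \emph{module} we mean a finite-dimensional left $\Pi$-module that is graded for both gradings. For $v = (s,n)$ in~$\Gt$, let $M_v$ be the part of $c$-degree~$n$ of the sum of the spaces of~$M$ at the vertices~$(s,i)$. The \emph{mass}~$x_v(M)$ is the dimension of~$M_v$, the space at~$(s,i)$ being counted with weight~$\rho(i)$. We say that $M$ has an \emph{$s$-top} if it has a one-dimensional quotient located over~$s$. Because of the length grading, every nonzero module has a one-dimensional quotient.

For a vertex~$p$ of~$Q$ with idempotent~$e_p$, let $J_p$ be the ideal $\Pi(1 - e_p)\Pi$. The graph~$Q$ is connected and is not a Dynkin diagram. We can therefore use the following results of \cite[Sec.~III.1]{BIRS}; see~\cite{SeY} for the non-completed algebra.

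- The functor $J_p \otimes^{\mathbf L}_\Pi -$ is an autoequivalence of the derived category of~$\Pi$.

- We have $e_qJ_p = e_q\Pi$ for $q \ne p$, and the preprojective relation at~$p$ gives an exact sequence $0 \to e_p\Pi \to \bigoplus_{q \to p} e_q\Pi \to e_pJ_p \to 0$, the sum being over the arrows that end at~$p$.

- If $p \ne q$ are not adjacent, multiplication gives $J_p \otimes^{\mathbf L} J_q \cong J_pJ_q = J_qJ_p$. If they are joined by exactly one edge, it gives $J_p \otimes^{\mathbf L} J_q \otimes^{\mathbf L} J_p \cong J_pJ_qJ_p = J_qJ_pJ_q$.

\noindent All these ideals and maps are homogeneous, so the statements hold in the graded setting as well. Let $\DD$ be the derived category of graded complexes with finite-dimensional total cohomology. For $X$ in~$\DD$ and $s$ in~$S$, let $X \cdot s$ be obtained by applying the functors $J_p \otimes^{\mathbf L} -$ for all~$p$ over~$s$. We say that $X$ \emph{vanishes} at~$v$ if $H^j(X)_v = 0$ holds for all~$j$.

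\begin{lemm}\label{L:acti}
The operations $X \mapsto X \cdot s$ define an action of~$A$ on the isomorphism classes of~$\DD$. Moreover:

(i) If $v$ is not over~$s$, then $H^j(X \cdot s)$ and $H^j(X)$ have the same mass at~$v$ for every~$j$.

(ii) If $v$ is over~$s$, any two of the following imply the third: $X$ vanishes at~$v$; $X \cdot s$ vanishes at~$v$; $X$ vanishes at all neighbours of~$v$.
\end{lemm}

\begin{proof}
By the second result above, the complex~$e_qX$ is unchanged if $q$ is not over~$s$, while for $p$ over~$s$ we have a triangle
\begin{equation}\label{E:tria}
e_pX \longrightarrow \bigoplus_{q \to p} e_qX \longrightarrow e_p(X \cdot s) \longrightarrow
\end{equation}
in which each middle summand is shifted by the degree of its arrow. This gives~(i). It also gives~(ii), since every vertex of~$Q$ over one end of an edge of~$\G^+$ is joined over that edge to some vertex over the other end. In the same way, $X$ has finite-dimensional cohomology if and only if $X \cdot s$ has, so $s$ acts bijectively. Finally, in the Coxeter group of type~$A_{m-1}$, the alternating product of length~$m$ of the two bipartite halves of a Coxeter element is a reduced expression of the longest element, whichever half comes first \cite[Ch.~V, \S6, Ex.~2]{Bou}. So the Artin relations follow from the third result above.
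\end{proof}

For a module~$M$ and $g$ in~$A^+$, put $M * g = H^0(M \cdot g)$. Tensor products are right exact. Hence, if $X$ has no cohomology in degrees above~$k$, the same is true of~$X \cdot g$, and we have
\begin{equation}\label{E:top}
H^k(X \cdot g) \cong H^k(X) * g.
\end{equation}
In particular, $*$ is an action of~$A^+$ by right exact functors.

The last item of the next lemma is a variant of the test for positive divisors of Brav and Thomas~\cite{BrT}.

\begin{lemm}\label{L:modu}
Let $M$ be a module.

(i) For $v$ over~$s$, we have $x_v(M) + x_v(M * s) \ge \sum b_e\, x_{v'}(M)$, the sum being over the edges~$e$ of~$\Gt$ that join $v$ to some vertex~$v'$.

(ii) For $g$, $h$ in~$A^+$, the module $M * gsh$ is a quotient of $M * gssh$.

(iii) If $U$ is spherical and $M$ is supported over~$U$, then $M * \D_U = 0$.

(iv) Let $Z$ be spherical, $s \in Z$ and $g \in A_Z^+$. If $M$ has an $s$-top and $M * g = 0$, then $s \le g$.
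\end{lemm}

\begin{proof}
By~\eqref{E:tria}, the sequence $e_pM \to \bigoplus e_qM \to e_p(M * s) \to 0$ is exact for $p$ over~$s$. Summing dimensions with the weights~$\rho$ and using~\eqref{E:weig} gives~(i). The second map is given by the action of the arrows, so $M * s$ has no $s$-top.

The multiplication map $M * s \to M$ is bijective away from~$s$, hence it is onto when $M$ has no $s$-top. So $M * gs$ is a quotient of $M * gss$, and (ii) follows by right exactness.

In~(iii), the module $M * \D_U$ is supported over~$U$. As $\D_U$ can end with any letter of~$U$, it has no one-dimensional quotient. So it is zero.

For~(iv), we use induction on the length of~$g$. We have $g \ne 1$, and we may assume that $g$ begins with a letter $t \ne s$. Put $m = m_{st}$, and let $u_j$ be the alternating word $tst\cdots$ of length~$j$. It suffices to show that $u_j \le g$ implies $u_{j+1} \le g$ for $1 \le j < m$, because we have $s \le u_m$.

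Let $L$ be a one-dimensional quotient of~$M$ over~$s$. Let $z_0 = 0$, let $z_1 > 0$ be the total mass of~$L$, and, for $i \ge 1$, let $z_{i+1}$ be the total mass of $L * u_i$ over the last letter of~$u_i$. With $\theta = \pi/m$, (i) says that $\eta_i = z_{i-1} + z_{i+1} - 2z_i\cos\theta$ is nonnegative. For $1 \le j < m$, we deduce
\[
z_j \sin\theta = z_1 \sin j\theta + \sum_{i=1}^{j-1} \eta_i \sin (j-i)\theta > 0.
\]
The total masses of $L * u_j$ over the two letters are $z_j$ and~$z_{j+1}$, so this module is not zero. It is supported over $\{s,t\}$ and has no top at the last letter of~$u_j$, hence it has one at the other letter. So does $M * u_j$, of which it is a quotient. The induction hypothesis, applied to $M * u_j$ and~$u_j\ii g$, gives $u_{j+1} \le g$.
\end{proof}

We shall also need a local form of~\eqref{E:top}.

\begin{lemm}\label{L:loca}
Let $U$ be an acyclic set with a fixed lift. Assume that $H^j(X)$ is zero on $U \cup \partial U$ for $j > k$. Then, for $g$ in~$A_U^+$, the same is true of~$X \cdot g$, and $H^k(X \cdot g)$ and $H^k(X) * g$ have the same masses on $U \cup \partial U$.
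\end{lemm}

\begin{proof}
The truncation~$\tau_{>k}X$ vanishes on $U \cup \partial U$, and so does $(\tau_{>k}X) \cdot g$ by Lemma~\ref{L:acti}. We may therefore replace $X$ with~$\tau_{\le k}X$, and apply~\eqref{E:top}.
\end{proof}

\section{Blocks and bridges}\label{S:bloc}

In this section $Z$ is spherical, and a lift of~$Z$ is fixed.

\begin{defi}
For $t$ in~$Z$, a \emph{block of type~$t$}, or \emph{$t$-block}, is a coset $gA_{Z \setminus \{t\}}$ in~$A_Z$. A complex~$X$ \emph{vanishes on} a $t$-block~$B$ if $X \cdot g$ vanishes at~$t$ for $g$ in~$B$. Given a module~$M$, we call a $t$-block \emph{null} if it contains a positive element~$g$ with $(M * g)_t = 0$. We call a vertex of~$Z$ \emph{loaded} if it has a neighbour~$v$ in~$\partial Z$ with $M_v \ne 0$.
\end{defi}

By Lemma~\ref{L:acti}(i), the masses of the cohomology of $X \cdot g$ at~$t$ depend only on the $t$-block of~$g$, and those on~$\partial Z$ do not depend on~$g$ at all. The same applies to $M * g$ for positive~$g$. Distinct blocks of the same type are disjoint. Two blocks whose types lie in different components of~$Z$ always meet, since $A_Z$ is the direct product of the groups of the components.

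\begin{lemm}\label{L:chain}
Assume that $Z$ is connected and has a loaded vertex. Then any two null blocks are joined by a chain of null blocks in which consecutive terms meet.
\end{lemm}

\begin{proof}
Fix a positive element~$h$. We first treat the null blocks that contain an element~$hw$ with $w$ simple. Let $(\omega_t)_{t \in Z}$ be the fundamental weights of~$W_Z$. The chambers are the cones spanned by the families $(w\omega_t)_{t \in Z}$, and we have
\[
w\omega_s + ws\omega_s = \sum_{t \in Z \setminus \{s\}} b_{st}\, w\omega_t, \qquad b_{st} = 2\cos(\pi/m_{st}).
\]
Let $f$ be the function that is linear on each chamber and satisfies $f(w\omega_t) = x_t(M * hw)$. It is well defined, since simple elements in the same coset of~$W_{Z \setminus \{t\}}$ lie in the same $t$-block. Lemma~\ref{L:modu}(i), applied at the shorter of $w$ and~$ws$, gives
\[
f(w\omega_s) + f(ws\omega_s) \ge \sum_{t \in Z \setminus \{s\}} b_{st}\, f(w\omega_t),
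\]
with strict inequality if $s$ is loaded. So $f$ is convex across each wall, hence convex. As $f$ is nonnegative, its zero set~$K$ is a convex cone and a union of faces of chambers.

We claim that $K$ contains no line. If $\delta$ and~$-\delta$ lie in~$K$, then $f$, being convex and positively homogeneous, is invariant under translation by~$\delta$. So all the linear forms that define~$f$ vanish on~$\delta$. Let $u$ be a loaded vertex, with simple root~$\alpha_u$. The forms for the chambers $w$ and~$wu$ differ by a nonzero multiple of~$w\alpha_u$. Hence $\delta$ is orthogonal to the orbit of~$\alpha_u$, and it is zero because $W_Z$ is irreducible.

Thus $K \setminus \{0\}$ is convex, hence connected. The rays~$w\omega_t$ lying in~$K$ correspond to the null blocks under consideration, and two rays of one face correspond to blocks that meet. So these blocks are joined by chains.

Consider now any null block, say the $t$-block of a positive element~$g$. We join it to a null block containing a simple element, using induction on the length of~$g$; the case $h = 1$ above then completes the proof. If $g$ is not simple, the shortest non-simple suffix of a word for~$g$ provides a decomposition $g = g_0ssw$ with $sw$ simple. By Lemma~\ref{L:modu}(ii), the $t$-block of the shorter element $g' = g_0sw$ is null too. For $h = g_0s$, both $h\ii g$ and $h\ii g'$ are simple, so the two blocks are joined by a chain.
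\end{proof}

The chains can be made very short.

\begin{lemm}\label{L:star}
Let $B$ be a null block of type~$r$. Assume that some path~$P$ in~$Z$ joins $r$ to a loaded vertex, and that no null block has its type in $P \setminus \{r\}$. Then $B$ meets every null block.
\end{lemm}

\begin{proof}
We use induction on~$\#Z$. Let $Z_0$ be the component of~$r$. The blocks with type outside~$Z_0$ meet~$B$. Those with type in~$Z_0$ are the products of~$A_{Z \setminus Z_0}$ with the blocks of~$A_{Z_0}$, and this correspondence preserves nullity. So we may assume that $Z$ is connected.

By Lemma~\ref{L:chain}, it suffices to prove that, if $B_1$ and $B_2$ are null and $B_1$ meets both $B$ and~$B_2$, then $B$ meets~$B_2$. We may assume that $B_1$ is neither $B$ nor~$B_2$. Then its type~$t_1$ differs from~$r$ and from the type~$t_2$ of~$B_2$, and it does not lie on~$P$. By Lemma~\ref{L:helly}, there are positive elements $a$ in $B \cap B_1$ and $b$ in $B_1 \cap B_2$. Then $h = a \wedge b$ is positive and lies in~$B_1$.

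Put $Z' = Z \setminus \{t_1\}$ and $M' = M * h$. In~$A_{Z'}$, the $r$-block of~$h\ii a$ and the $t_2$-block of~$h\ii b$ are null for~$M'$. The path~$P$ lies in~$Z'$, and its end is still loaded. No null block for~$M'$ has its type in $P \setminus \{r\}$, since it would give a null block of the same type for~$M$. By the induction hypothesis our two blocks of~$A_{Z'}$ meet. Translating by~$h$, we see that $B$ meets~$B_2$.
\end{proof}

\begin{defi}
Let $B'$ and $B''$ be disjoint blocks. A \emph{bridge} between them is a coset~$gA_U$, with $U \subseteq Z$, that meets both and for which $\#U$ is minimal.
\end{defi}

Bridges exist, since $A_Z$ meets both blocks. Observe that they involve neither the lift nor any complex.

\begin{prop}\label{P:bridge}
Let $B'$, $B''$ be disjoint blocks of types $t'$, $t''$, and let $D = gA_U$ be a bridge between them.

(i) The set $U$ is connected and contains $t'$ and~$t''$.

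(ii) If a complex~$X$ vanishes on $B'$ and on~$B''$, then $X \cdot g$ vanishes on~$\partial U$.

(iii) For $r$ in $Z \cap \partial U$, the $r$-block containing~$D$ meets every interval that meets $B'$ and~$B''$.
\end{prop}

\begin{proof}
(i) If $t'$ were not in~$U$, we would have $D \subseteq B'$, and $B'$ would meet~$B''$. The same goes for~$t''$. The letters $t'$ and~$t''$ lie in the same component~$U_0$ of~$U$, for otherwise $B'$ and~$B''$ would meet inside~$D$. Right multiplication by~$A_{U \setminus U_0}$ preserves both blocks, so some coset of~$A_{U_0}$ meets both. Hence $U = U_0$.

For the other two items, we record the following consequence of minimality.
\begin{equation}\label{E:mini}
\begin{minipage}{0.84\textwidth}
Let $h \in A_Z$ and $a, b \in A_U^+$ satisfy $ha \in B'$ and $hb \in B''$. If a module~$M$ satisfies $(M * a)_{t'} = 0$ and $(M * b)_{t''} = 0$, then $M$ is zero on~$\partial U$.
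\end{minipage}
\end{equation}
Indeed, let us work in~$A_U$, where the $t'$-block of~$a$ and the $t''$-block of~$b$ are null. If $M$ is not zero on~$\partial U$, some vertex of~$U$ is loaded. Choose a null block whose type~$r$ is as close as possible to that vertex. By Lemma~\ref{L:star}, it meets the two previous blocks. Its translate by~$h$ is a coset of~$A_{U \setminus \{r\}}$ meeting $B'$ and~$B''$, a contradiction.

(ii) The masses on~$\partial U$ of the cohomology of $X \cdot h$ are the same for all~$h$ in~$D$. Assume that they are not all zero, and let $k$ be the largest degree in which one is not. Call an element~$h$ of~$D$ \emph{capped} if $H^j(X \cdot h)$ is zero on~$U$ for $j > k$.

If $h$ is not capped, let $j$ be the largest degree in which $H^j(X \cdot h)$ is not zero on~$U$. This module is zero on~$\partial U$, so its part on~$U$ is a direct summand~$L(h)$. Let $u \in A_U^+$. By Lemma~\ref{L:loca}, the cohomology of $X \cdot hu$ on~$U$ is zero above degree~$j$, and in degree~$j$ it is zero exactly when $L(h) * u$ is.

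For $h$ in $B' \cap D$, the module $L(h)$ is supported on $U \setminus \{t'\}$. By Lemma~\ref{L:modu}(iii), multiplying $h$ by~$\D_{U \setminus \{t'\}}$ lowers~$j$, and it keeps $h$ in $B' \cap D$. So $B' \cap D$ contains a capped element~$a$. Similarly, $B'' \cap D$ contains a capped element~$b$. Then $h = a \wedge b$ lies in~$D$, and it is capped. Indeed, otherwise $L(h)$ has an $s$-top for some~$s$ in~$U$ and is killed by both $h\ii a$ and~$h\ii b$, so Lemma~\ref{L:modu}(iv) gives $hs \le a \wedge b$, which is absurd.

Now Lemma~\ref{L:loca} shows that \eqref{E:mini} applies to $M = H^k(X \cdot h)$ and the elements $h\ii a$, $h\ii b$. So $M$ is zero on~$\partial U$, contradicting the choice of~$k$.

(iii) Put $V = Z \setminus \partial U$, and write $V = U \sqcup U_1$. The letters of~$U_1$ commute with those of~$U$. The coset $E = gA_V$ is included in the block we are interested in. So it suffices to show that $E$ meets every interval $[p,q]$ that meets $B'$ and~$B''$.

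We claim that $E$ contains an element that is at least~$p$. Among the elements $p_0 \le p$ that lie below some element of~$E$, choose one for which $p_0\ii p$ is shortest. After a translation, we may assume $p_0 = 1$. Suppose $p \ne 1$, and choose a letter $s \le p$. Let $L$ be a one-dimensional module located at the vertex~$s$ of our lift. We have $L * s = 0$, hence $L * a = 0$ for all $a \ge p$. The block $B'$ contains such an element, so $(L * a)_{t'} = 0$ holds for every positive~$a$ in~$B'$. Likewise $(L * b)_{t''} = 0$ holds for every positive~$b$ in~$B''$.

By Lemma~\ref{L:helly}, there are positive elements $a$ in $B' \cap E$ and $b$ in $B'' \cap E$. Multiplying them on the right by suitable elements of~$A_{U_1}^+$, we may assume that they lie in the same coset of~$A_U$. This coset contains the positive element $h = a \wedge b$. By~\eqref{E:mini}, the module $L * h$ is zero on~$\partial U$. By Lemma~\ref{L:acti} it is supported on the lift of~$Z$, hence on~$V$. Lemma~\ref{L:modu}(iii) gives $L * h\D_V = 0$, and then Lemma~\ref{L:modu}(iv) gives $s \le h\D_V$. As $h\D_V$ lies in~$E$, this contradicts the choice of~$p_0$, and the claim is proved.

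The automorphism of~$A_Z$ that inverts each generator reverses the order, and it maps blocks to blocks and bridges to bridges. Applying the claim to the images, we see that $E$ also contains an element that is at most~$q$. By Lemma~\ref{L:helly}, applied to~$E$ and the two cones, $E$ meets~$[p,q]$.
\end{proof}

\section{Heights}\label{S:heig}

We now choose the function~$c$. Put $N = \#S + 1$. Orient and enumerate the edges $e_1, e_2, \dots$ of~$\G$, and put $c(e_i) = 2^iN$. Then the sum of~$c$ along any cycle of~$\G$ is a nonzero multiple of~$N$, so its absolute value exceeds the length of the cycle. Let $\gamma$ be the largest value of~$c$ on~$\G$, with $\gamma = 0$ if there is no edge. On the two edges from~$o$ to~$s$, we give~$c$ a value~$\lambda_s$ that is a multiple of~$N$ larger than~$\gamma$. The $\lambda_s$ are otherwise arbitrary for the moment.

Let $X_0$ be a one-dimensional module located at~$(o,0)$. For $g$ in~$A$, define $d(g)$ in~$\NN^S$ by
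\[
d_s(g) = \max\bigl(\{0\} \cup \{n \,;\, X_0 \cdot g \text{ does not vanish at } (s,n)\}\bigr).
\]
By Lemma~\ref{L:acti}, each $d_s(g)$ is a multiple of~$N$, and $d(g)$ and $d(gs)$ differ at most in the coordinate~$s$. For $y$ in~$\NN^S$, put
\[
\Phi(y)_s = \max\bigl(\{\lambda_s\} \cup \{y_t + c(e) \,;\, e \text{ an edge of $\G$ from $t$ to $s$}\}\bigr) - 1.
\]
The map $\Phi$ is increasing for the coordinatewise order, and $\Phi(y)_s$ does not involve~$y_s$. We have
\begin{equation}\label{E:grow}
\max(d_s(g), d_s(gs)) > \Phi(d(g))_s.
\end{equation}
Indeed, put $n = \Phi(d(g))_s + 1$. Either $n = \lambda_s$, and $(s,n)$ is adjacent to~$(o,0)$; or $n = d_t(g) + c(e) > \gamma$ for some edge~$e$, so that $d_t(g)$ is positive and $(s,n)$ is adjacent to $(t, d_t(g))$. In both cases $(s,n)$ has a neighbour at which $X_0 \cdot g$ does not vanish, and Lemma~\ref{L:acti}(ii) applies.

\begin{defi}
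The \emph{height}~$\mathrm{ht}(g)$ is the greatest~$y$ in~$\NN^S$ satisfying $y \le d(g)$ and $y \le \Phi(y)$. For such a~$y$, we put $Z(y) = \{s \in S \,;\, y_s = \Phi(y)_s\}$.
\end{defi}

The height exists, because the vectors satisfying the two inequalities form a finite set that contains~$0$ and is closed under coordinatewise maximum. We write $y' < y$ when $y' \le y$ and $y' \ne y$ hold.

In the next four lemmas, $g$ is fixed, and we put $y = \mathrm{ht}(g)$ and $Z = Z(y)$. An edge~$e$ from~$t$ to~$s$ is called \emph{tight} if it satisfies $y_s = y_t + c(e) - 1$.

\begin{lemm}\label{L:acyc}
The set~$Z$ is acyclic, and a walk in~$Z$ made of tight edges never visits a vertex twice. For $s \notin Z$, we have $y_s = d_s(g)$.
\end{lemm}

\begin{proof}
For every edge~$e$ from~$t$ to~$s$ with $s \in Z$, we have $y_s - y_t \ge c(e) - 1$. Summing along a suitably oriented cycle in~$Z$ would give a contradiction. So $Z$ is acyclic, and the sum of~$c$ along a closed walk in~$Z$ is zero. Along a closed walk of tight edges, this sum would be the length of the walk. Finally, if we had $s \notin Z$ and $y_s < d_s(g)$, we could increase $y_s$ by~$1$.
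\end{proof}

\begin{lemm}\label{L:plat}
(i) For $s \notin Z$, we have $\mathrm{ht}(gs^{\pm1}) > y$.

(ii) For $a$ in~$A_Z$, we have $\mathrm{ht}(ga) \le y$. The inequality is strict if and only if $d_t(ga) < y_t$ holds for some~$t$ in~$Z$.
\end{lemm}

\begin{proof}
(i) We have $d_s(g) = y_s < \Phi(y)_s \le \Phi(d(g))_s$. By~\eqref{E:grow}, applied to $g$ or to~$gs\ii$, we obtain $d_s(gs^{\pm1}) > y_s$. So the vector obtained from~$y$ by adding~$1$ to~$y_s$ is at most $\mathrm{ht}(gs^{\pm1})$.

(ii) Put $y' = \mathrm{ht}(ga)$, and assume that $\mu = \max_s (y'_s - y_s)$ is positive. Outside~$Z$ we have $y'_s \le d_s(ga) = d_s(g) = y_s$, so any letter~$s$ that realizes~$\mu$ lies in~$Z$. For such a letter, $\Phi(y')_s \ge y'_s = \Phi(y)_s + \mu$. So there is an edge~$e$ from some~$t$ to~$s$ with
\[
y'_t + c(e) - 1 \ge y_s + \mu \ge y_t + c(e) - 1 + \mu.
\]
Then $t$ realizes~$\mu$ and $e$ is tight. Repeating this gives arbitrarily long walks of tight edges in~$Z$, contrary to Lemma~\ref{L:acyc}. Hence $y' \le y$. Equality holds exactly when $y \le d(ga)$ does, and these two vectors agree outside~$Z$.
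\end{proof}

\begin{lemm}\label{L:lift}
For $s$ in~$Z$, there is a multiple~$n_s$ of~$N$ satisfying $n_s - N < y_s < n_s$. The family $(s, n_s)_{s \in Z}$ is a lift of~$Z$. Each component of this lift has a neighbour in~$\partial Z$ at which $X_0 \cdot g$ does not vanish.
\end{lemm}

\begin{proof}
Starting from~$s$, follow tight edges backwards inside~$Z$ as long as possible. By Lemma~\ref{L:acyc}, we stop after fewer than $\#Z$ steps, at some vertex~$u$. Then either $y_u + 1 = \lambda_u$ holds, or $y_u + 1 = d_r(g) + c(e)$ holds for an edge~$e$ from some $r \notin Z$ to~$u$. In both cases $y_u + 1$ is a multiple of~$N$. So $y_s$ is congruent modulo~$N$ to one of $-1, \dots, -\#Z$, and $n_s$ exists.

For an edge~$e$ from~$t$ to~$s$ inside~$Z$, the numbers $y_s$ and $y_t + c(e)$ differ by at most~$1$, and neither is a multiple of~$N$. This implies $n_s = n_t + c(e)$.

Finally, we have $n_u = y_u + 1$. In the first case above, $(u, n_u)$ is adjacent to~$(o,0)$. In the second one it is adjacent to $(r, d_r(g))$, and $d_r(g)$ is positive since $n_u \ge \lambda_u > \gamma$.
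\end{proof}

We can now lower a path. This is the only place where Condition~\eqref{E:tree} is used.

\begin{lemm}\label{L:lower}
Assume that $Z$ is spherical. Consider a path in~$gA_Z$ whose letters lie in $Z \cup Z\ii$ and whose two ends have height less than~$y$. Then it can be transformed into a path all of whose points have height less than~$y$.
\end{lemm}

\begin{proof}
Let $ga$ and $gb$ be the ends. We translate by~$g\ii$ and work in~$A_Z$, with the complex $X = X_0 \cdot g$. Call a $t$-block \emph{low} if its elements~$h$ satisfy $d_t(gh) < y_t$. By Lemma~\ref{L:plat}(ii), $a$ lies in a low block~$B'$ and $b$ in a low block~$B''$, and we have to move the path into a union of low blocks. If $B'$ and~$B''$ meet, Prop.~\ref{P:pass} does this, with $C' = C = B'$ and $C'' = B''$.

Otherwise, let $D = hA_U$ be a bridge between $B'$ and~$B''$. For each $j \ge 0$, the family $(s, n_s + j)_{s \in Z}$ is a lift of~$Z$, and, with respect to it, $X$ vanishes on every low block. By Prop.~\ref{P:bridge}(ii), $X \cdot h$ vanishes on~$\partial U$ for each of these lifts. Taking $j = 0$ and using Lemma~\ref{L:lift}, we see that the connected set~$U$ is not a whole component of~$Z$. So some letter~$r$ of $Z \setminus U$ is adjacent to~$U$, and $X \cdot h$ vanishes at $(r, n)$ for all $n \ge n_r$. As $n_r$ is positive and $d_r(gh)$ is a multiple of~$N$, we deduce
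\[
d_r(gh) \le n_r - N < y_r.
\]
Thus the $r$-block~$B$ containing~$D$ is low. It meets $B'$ and~$B''$, and, by Prop.~\ref{P:bridge}(iii), it meets every interval that meets both. By Prop.~\ref{P:pass}, the path can be transformed into a path lying in $B' \cup B \cup B''$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{P:main}]
Let $g_0$ be the element represented by~$\ww$. It has an expression of some length~$\ell$ on $S_0 \cup S_0\ii$. Choose a multiple~$\Lambda$ of~$N$ with $\Lambda - 1 > (\ell + 1)\gamma + N$. Put $\lambda_s = \gamma + N$ for $s \in S_0$, and $\lambda_s = \Lambda$ for $s \notin S_0$. Call an element of~$A$ \emph{high} if some coordinate of its height is at least $\Lambda - 1$.

Applying Lemma~\ref{L:acti} along the expression of length~$\ell$, we find $d_s(g_0) = 0$ for $s \notin S_0$, and $d_s(g_0) \le (\ell + 1)\gamma + N$ for $s \in S_0$. So neither $1$ nor~$g_0$ is high. On the other hand, by~\eqref{E:grow}, an edge labelled by a letter $s \notin S_0$ has an end~$g$ with $d_s(g) \ge \Lambda$. The vector with $s$-coordinate $\Lambda - 1$ and all other coordinates zero is then at most $\mathrm{ht}(g)$, so $g$ is high. It is therefore enough to transform the path from~$1$ to~$g_0$ defined by~$\ww$ into a path with no high point.

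Assume that the path has a high point. Among the heights of its points, choose a maximal one, say~$y$, that lies above the height of a high point. The ends of the path do not have height~$y$. Consider a maximal run of consecutive points of height~$y$, and let $g$ be one of them. By Lemma~\ref{L:plat}(i) and the maximality of~$y$, every edge of the path that touches the run is labelled by a letter of~$Z(y)$. So the run, extended by one edge on each side, is a path in~$gA_{Z(y)}$. By Lemma~\ref{L:plat}(ii), its two ends have height less than~$y$. The set~$Z(y)$ is acyclic by Lemma~\ref{L:acyc}, hence spherical by~\eqref{E:tree}, and we apply Lemma~\ref{L:lower}.

This step removes at least one point of height~$y$, and every point it creates has a smaller height. To each path attach the finite multiset of the numbers $\sum_s \mathrm{ht}(g)_s$, where $g$ runs over its points. Our step decreases this multiset for the multiset order on~$\NN$, which is well-founded. So, after finitely many steps, no high point is left.
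\end{proof}

We conclude with the case that escapes us. On a tree, the covering defined by~$c$ is trivial, the function~$d$ is bounded, and $Z(y)$ may be the whole of~$S$. The height above then gives no way of lowering a path. The harmonic heights of~\cite{OA1} are available for all diagrams, but they depend on the masses of the cohomology and not only on its support, so Prop.~\ref{P:bridge} does not apply to them. The smallest simply laced diagram that we cannot treat is the following one.

\begin{ques}
Does the Artin presentation of type~$\widetilde D_4$ have Property~H?
\end{ques}

\end{document}
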